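# A short proof that contractible observation loops have trivial vineyards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambers, Fillmore, Mukherjee, Roy, Stephenson and Wintraecken showed that the radial vineyard of a generic plane curve has no monodromy, knotting or linking if the observation loop contracts without passing over a singularity of type $A_1^2/A_1^2$ or $A_2/A_2$. We give a short proof. One formula pads every persistence diagram with spare points stacked below the diagonal, and the vineyard becomes the upper part of a trivial braid. The proof needs no classification of moves and no global geometry of the focal set. As in the original, splitting a vine on the diagonal counts as preserving unlinkedness. We show by an example that the theorem is false without this convention.

## 1. Introduction

### Setting

Let $M\subset\mathbb R^2$ be a generic smooth closed curve, possibly disconnected. For $p\in\mathbb R^2$ define $f_p:M\to\mathbb R$ by $f_p(y)=|y-p|^2$. Let $D(p)$ be the extended persistence diagram of $f_p$ in degree $0$, and let $n(p)$ be its number of points.

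It suffices to study $D(p)$. The diagram in degree $1$ is its mirror image [9]. The finite part of the ordinary diagram is obtained by deleting one continuously varying point for each component of $M$.

We write a diagram point $(b,d)$ as the complex number $b+i(d-b)$. The diagonal is then the real axis, and $D(p)$ lies in the open upper half-plane $H$.

The *focal set* $F$ consists of the points $p$ for which $f_p$ has a degenerate critical point. Let $\Omega$ be the plane minus the points of the following two types:

- $A_1^2/A_1^2$: two different critical values of $f_p$ are each attained at two critical points;
- $A_2/A_2$: $f_p$ has two degenerate critical points.

The *vineyard* of a loop $\gamma:S^1\to\Omega$ is
$$V(\gamma)=\{(t,\zeta):\zeta\in D(\gamma(t))\}\subset S^1\times H.$$
Its components are the *vines*. A vine is either closed or an arc with both ends on the diagonal. An arc is closed up by continuing forward in time along the diagonal. There is *no monodromy* if every vine, so closed, covers $S^1$ exactly once.

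In [1], vines are called *unlinked* if they are isotopic to standard circles and arcs. The Convention in [1, §3] adds: "If an unlinked vine is split, then the resulting vine(s) is (are) also unlinked." A *split* pushes a point of a vine into the diagonal and separates the two new ends. The proof in [1] ends by appealing to this rule, and we use the word *unlinked* in the same way.

### Previous work

Monodromy of persistence diagrams was studied in [4, 5], and [3] showed that every link occurs in a radial vineyard. In [2] it was proved that a sufficiently small loop enclosing no $A_1^2/A_1^2$ point has a trivial vineyard. The global result is the following.

> **Theorem** ([1, Theorem 1]). If a generic isotopy from a point to $\gamma$ passes over no singularity of type $A_1^2/A_1^2$ or $A_2/A_2$, then $V(\gamma)$ has no monodromy, knotting or linking. In particular, this holds for a simple loop enclosing no such singularity.

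The only proof I know of is the one in [1]. It has five steps:

1. Classify the moves of a loop across eight types of singularity.
2. Reduce these moves to eight irreducible ones.
3. Determine the effect of each on the vineyard.
4. Show, using the homotopy type of the medial axis, that an embedded closed focal curve has four cusps and surrounds an $A_1^2/A_1^2$ point.
5. Build a new isotopy by induction over the regions cut out by the focal set.

### Results

A *trivial braid* is the union of the graphs of continuous functions $z_1,\dots,z_N:S^1\to\mathbb C$ that are pairwise distinct at every time and can be deformed, through such tuples, to constants. The graphs are its *strands*. An *unlink in $S^1\times H$* is a set ambient isotopic there to a union of horizontal circles $S^1\times\{\zeta_j\}$.

**Theorem 1.** *Let $\gamma$ be any continuous loop that is null-homotopic in $\Omega$. Then $V(\gamma)$ is the part above the diagonal of a trivial braid. Moreover:*

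*(a) There is no monodromy, and every vine is unknotted.*

*(b) The closed vines form an unlink in $S^1\times H$.*

*(c) If $\gamma$ meets $F$ at finitely many times, as a generic loop does, then $V(\gamma)$ is obtained from an unlink in $S^1\times H$ by isotopies and finitely many splits. So all the vines are unlinked.*

This contains the theorem of [1]. The isotopy there is a null-homotopy in $\Omega$, and a simple loop contracts in the closed disc that it bounds. Here the loop need not be simple, and the homotopy need be neither generic nor an isotopy.

The proof uses none of the five steps above. It consists of a local count of critical points, formula (2) below, and the lifting property of covering spaces.

The idea of transporting simple diagram points along paths appears in [5]. Giunti and Munch [6] obtain covering spaces, away from exceptional points, by keeping the zero-length pairs of a fixed finite complex on the diagonal. The new idea here is to use artificial points, stacked below the diagonal so that they never collide.

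The splitting rule is presented in [1] as a consequence of the way arcs are closed up. Our second result shows that it has to be read as part of the meaning of "unlinked". A *standard vineyard* consists of horizontal circles and of arches over a proper time interval. Each vine has constant birth coordinate, and these constants are distinct.

**Theorem 2.** *There are a generic connected curve $M$ and a generic simple loop $\gamma$ bounding a disc in $\Omega$ such that no homeomorphism of $S^1\times H$ takes $V(\gamma)$ to a standard vineyard.*

So the reading of [1, Theorem 1] that allows only ambient isotopies of the complement of the diagonal is false, and the splits in (c) cannot be avoided.

The appendix gives a brief, independent derivation of the eight moves of [1]. Neither theorem uses it.

## 2. Standard facts

**Genericity** ([7]; the full list is recalled in [2, §2]). For generic $M$, each $f_p$ either is Morse with distinct critical values or has one of the types
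$$A_1^2,\quad A_2,\quad A_1^3,\quad A_1A_2,\quad A_3,\quad A_1^2/A_2,\quad A_1^2/A_1^2,\quad A_2/A_2.$$
Here $A_k$ is a critical point of the form $\pm\tau^{k+1}+\text{const}$. Juxtaposed symbols share a critical value, and a slash separates different values. The last six types occur at isolated points. For Theorem 1 we need only that, for $p\in\Omega$:

- **(G1)** At most one critical value of $f_p$ is attained at more than one critical point.
- **(G2)** $f_p$ has at most one degenerate critical point, and there $f_p'''\neq0$ or $f_p''''\ne0$.

**Pairing.** The diagram $D(p)$ pairs the local minima of $f_p$ bijectively with its local maxima, with ties broken arbitrarily. A maximum that joins two sublevel components is paired with the lowest point of the younger one. A maximum that completes a component of $M$ is paired with the lowest point of that component. Hence $f_p$ has $2n(p)$ local extrema. The two extrema that give a point $(b,d)$ are joined by an arc on which $b\le f_p\le d$, and $b<d$.

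**Stability** [8, 9]. The diagrams $D(p)$ and $D(q)$ can be matched, allowing matches with the diagonal, so that $b$ and $d$ change by at most $\|f_p-f_q\|_\infty$.

**Braid deformations are ambient.** Let $z_j^\mu(t)$ be a deformation of strands, and let $r>0$ be less than half the least distance between strands at equal $t$ and $\mu$. For $\mu'$ close to $\mu$, the map
$$\zeta\mapsto\zeta+\sum_j\max\bigl(0,\,1-|\zeta-z_j^\mu(t)|/r\bigr)\bigl(z_j^{\mu'}(t)-z_j^\mu(t)\bigr)$$
is the identity plus a contraction, and hence a homeomorphism. Composing finitely many such steps gives an ambient isotopy. If the strands stay in $H$ and $r$ is small, it is supported in $S^1\times H$. In particular, a trivial braid translated far enough upward is an unlink in $S^1\times H$.

## 3. Proof of Theorem 1

For $p\in F\cap\Omega$, let $c(p)$ be the value of $f_p$ at its unique degenerate critical point. A limit of degenerate critical points is degenerate. Hence $F\cap\Omega$ is closed in $\Omega$, and $c$ is continuous on it by uniqueness. Extend $c$ to a continuous function $\Omega\to\mathbb R$ by Tietze's theorem.

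The first lemma says that diagram points appear one at a time, and that they appear at $c$. Convergence means convergence of unordered tuples in $\mathbb C$.

**Lemma 3.** *Let $p\in\Omega$. The points of $D(p)$ are distinct, and $n(q)\in\{n(p),n(p)+1\}$ for all $q$ near $p$. Let $q_m\to p$.*

- *If $n(q_m)=n(p)$ for all $m$, then $D(q_m)\to D(p)$.*
- *If $n(q_m)=n(p)+1$ for all $m$, then $p\in F$ and $D(q_m)\to D(p)\cup\{c(p)\}$.*

*Proof.* A double point $(b,d)$ would require two minima at level $b$ and two maxima at level $d$. This contradicts (G1).

Let $q$ be near $p$. All critical points of $f_q$ lie near those of $f_p$, and there is exactly one near each nondegenerate one. Consider the degenerate critical point, if there is one. If $f_p'''\ne0$ there, it is not an extremum, and $f_q'$ has at most two zeros nearby by Rolle's theorem. Otherwise it is an extremum, and $f_q'$ has at most three zeros nearby. In every case $2n(q)\le 2n(p)+2$.

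By stability, $D(q)$ has a point near each point of $D(p)$, and any extra point is near the diagonal. It remains to locate the extra point $(b_m,d_m)$ in the second case.

Its two extrema are joined by an arc $J_m$ on which $f_{q_m}$ varies by $d_m-b_m\to0$. Since $f_p$ is constant on no arc, the length of $J_m$ tends to $0$. Both $f'_{q_m}$ and, by Rolle's theorem, $f''_{q_m}$ have a zero on $J_m$. So every accumulation point of the arcs $J_m$ is a degenerate critical point of $f_p$. Thus $p\in F$ and $b_m,d_m\to c(p)$. ∎

Now let $X$ be a compact metric space with a continuous map to $\Omega$. Regard $D$, $n$ and $c$ as functions on $X$. Put $N=\max_X n$, which is finite by Lemma 3. Choose continuous functions $\delta_1,\dots,\delta_N:X\to[0,\infty)$ such that
$$\delta_j=0\ \text{ where } n\ge j,\qquad \delta_j>0\ \text{ where } n\le j-2. \tag{1}$$
By Lemma 3, $\delta_j(x)=\operatorname{dist}(x,\{n\ge j\})$ is such a choice. Define the *spare points* $s_k$ and the padded diagram $\Phi$ by
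$$s_k=c-i(\delta_1+\dots+\delta_k),\qquad \Phi(x)=D(x)\cup\{s_k(x):n(x)<k\le N\}. \tag{2}$$

**Lemma 4.** *$\Phi(x)$ consists of $N$ distinct points and depends continuously on $x$. Its part in $H$ is $D(x)$.*

*Proof.* The points of $D(x)$ are distinct and lie in $H$, and the spare points lie outside $H$. If $n(x)<k<l$, then $\delta_l(x)>0$ by (1), so $s_l(x)$ is strictly below $s_k(x)$.

For continuity, it suffices to consider sequences $x_m\to x$ of the two kinds in Lemma 3. The case $n(x_m)=n(x)$ is immediate. Suppose $n(x_m)=n(x)+1=k$. Then $\delta_1,\dots,\delta_k$ vanish at every $x_m$, and hence at $x$. So $s_k(x)=c(x)$, which is the limit of the extra point of $D(x_m)$. The other diagram points converge to those of $D(x)$, and $s_l(x_m)\to s_l(x)$ for $l>k$. ∎

*Proof of Theorem 1.* Let $X$ be the closed disc, mapped to $\Omega$ by a null-homotopy of $\gamma$. The space of ordered $N$-tuples of distinct points of $\mathbb C$ is a covering space of the space of unordered ones. The disc is simply connected, so $\Phi$ lifts:
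$$\Phi=\{z_1,\dots,z_N\},\qquad z_j:X\to\mathbb C\ \text{ continuous}.$$
Shrinking $\partial X$ to the centre deforms the functions $z_j|_{\partial X}$ to constants and keeps them distinct. Their graphs therefore form a trivial braid $B$. By Lemma 4, $B\cap(S^1\times H)=V(\gamma)$.

(a) A vine is connected, so it lies in one strand of $B$ and meets each time slice at most once. Once closed up, it is the graph of a continuous function on $S^1$. It therefore covers $S^1$ once and is unknotted.

(b) The closed vines are whole strands of $B$. Translating them upward keeps them in $S^1\times H$ and ends in an unlink.

(c) We first put the spare points in a convenient shape. Delete the strands $s_k$ with $k>\max n\circ\gamma$. They contain no vines. For the remaining indices, replace $\delta_j$ on $S^1=\partial X$ by
$$\tilde\delta_j(t)=2^j\operatorname{dist}_{S^1}\bigl(t,\{n\circ\gamma\ge j\}\bigr),$$
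where distance is arc length. Convex combinations of $\delta_j$ and $\tilde\delta_j$ satisfy (1). By Lemma 4 applied to $S^1\times[0,1]$, the new braid is a deformation of the old one. So it is trivial, and its upper part is still $V(\gamma)$.

The rest of this braid consists of the graphs of the $s_k$ over the components $I$ of $\{n\circ\gamma<k\}$. These components are finitely many closed intervals, since $n$ is lower semicontinuous and locally constant off $F$.

On such an $I$, the depth $\tilde\delta_1+\dots+\tilde\delta_k$ vanishes at both ends. Its last term is a tent function with slopes $\pm2^k$, and the sum of the other terms is $(2^k-2)$-Lipschitz. So the depth strictly increases up to the midpoint of $I$ and then strictly decreases.

Translate the braid upward until it is an unlink in $S^1\times H$. Now lower it back, and watch the part above the diagonal. Each of the finitely many dips just described causes one split, when its lowest point reaches the diagonal. At all other times the vines move by an isotopy, with their ends sliding along the diagonal. The process ends at $V(\gamma)$. ∎

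Each hypothesis has one role. Excluding $A_1^2/A_1^2$ keeps the true points apart. Excluding $A_2/A_2$ makes points appear one at a time, so that a single stack of spare points can supply them.

## 4. Proof of Theorem 2

We construct an arc vine that passes over one closed vine and stays below another.

**An ellipse.** Let $E$ be the ellipse $x^2/16+y^2/9=1$. Its focal set is a four-cusped curve inside $E$. For $p$ outside this curve, $D(p)$ is a single point $g(p)$, given by the global extrema. For $p$ inside, there is a second point $a(p)$.

In the second quadrant, the focal set joins the cusps $(-7/4,0)$ and $(0,7/3)$. The corresponding radii of curvature are $9/4$ and $16/3$. The point $e=(16/5,9/5)\in E$ is at distance more than $9/4$ from the first cusp and less than $16/3$ from the second. So there are focal points $q_0,q_1$ in the open second quadrant with
$$c(q_0)<|e-q_0|^2,\qquad c(q_1)>|e-q_1|^2. \tag{3}$$

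Choose a compact smooth embedded arc $\sigma$, inside $E$ and in the open second quadrant, that meets the focal set exactly twice. It enters transversally at $q_0$ and leaves transversally at $q_1$. Between these points, $a$ travels in $H$ from $c(q_0)$ to $c(q_1)$.

Off the major axis the nearest point of $E$ is unique. So $a$ is born later than $g$ and dies no later, which gives
$$\operatorname{Im}(a-g)<0\quad\text{from } q_0\text{ to }q_1. \tag{4}$$

**A bump.** At $e$, a unit tangent is $T=(1,-1)/\sqrt2$ and the outer unit normal is $\nu=(1,1)/\sqrt2$. Both $\langle e-p,T\rangle$ and $\langle e-p,\nu\rangle$ are positive for $p\in\sigma$.

Parametrize $E$ by arc length with $E(0)=e$ and $E'(0)=T$. Let $\psi(u)=\exp(-1/(1-u^2))$ for $|u|<1$, and $\psi(u)=0$ otherwise. Replace $E(s)$ by
$$E(s)+\varepsilon L\,\psi(s/\varepsilon)\,\nu .$$
Put $u=s/\varepsilon$. As $\varepsilon\to0$, the function $\frac12\,df_p/ds$ on the bump converges to
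$$\langle e-p,T\rangle+L\,\psi'(u)\,\langle e-p,\nu\rangle$$
in $C^1([-1,1])$, uniformly for $p\in\sigma$. The function $\psi'$ takes each value in $(\min\psi',0)$ exactly twice, with nonzero derivative. Fix $L$ so large that the limit has exactly two zeros, both simple, for every $p\in\sigma$.

For small $\varepsilon$ the new curve is embedded, and $f_p$ gains exactly one maximum and one minimum. They are adjacent, and their values are $|e-p|^2+O(\varepsilon)$. The neighbouring extrema have values bounded away from this. So the two new extrema are paired with each other, and $a$ and $g$ are unchanged. The new diagram point is $w(p)=|e-p|^2+O(\varepsilon)\in H$.

By (3), $\operatorname{Re}(a-w)$ is negative near $q_0$ and positive near $q_1$, on neighbourhoods independent of small $\varepsilon$. Between these neighbourhoods $\operatorname{Im}a$ is bounded below by a positive constant, so $\operatorname{Im}(a-w)>0$ for small $\varepsilon$. Therefore:

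> (5) The path $a-w$ runs from the open third quadrant to the open fourth quadrant and avoids the ray $-i[0,\infty)$.

**The loop.** Nondegenerate critical points and transversal crossings of a smooth focal branch persist under small smooth perturbations. By stability, so do (4) and (5). Perturb the curve to a generic $M$, and perturb $\sigma$ to miss the discrete set $\mathbb R^2\setminus\Omega$.

Let $\gamma$ be a generic loop bounding a thin disc neighbourhood of $\sigma$ in $\Omega$. Then $V(\gamma)$ consists of the two closed vines $g,w$ and two arcs, one for each side of $\sigma$. The arc $a$ that is traversed in the direction of $\sigma$ satisfies (4) and (5).

**The obstruction.** In a standard vineyard, each arc can be pushed off any compact subset of $S^1\times H$ by a homotopy that misses the closed vines and is fixed near the ends of the arc. One simply flattens the arch toward the diagonal. Homeomorphisms of $S^1\times H$ preserve this property. Suppose that $a$ had it.

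The function
$$\varphi(t,\zeta)=\frac{\zeta-w(t)}{\zeta-g(t)}$$
maps the complement of the closed vines to $\mathbb C\setminus\{0\}$. It takes negative real values only on the compact set swept out by the segments $[w(t),g(t)]$. Pushing $a$ off this set shows that a continuous argument of $\varphi$ along $a$ that starts in $(-\pi,\pi)$ must also end in $(-\pi,\pi)$.

By (4), we may take $\arg(a-g)\in(-\pi,0)$ throughout. By (5), $\arg(a-w)$ runs from $(-\pi,-\pi/2)$ to $(-5\pi/2,-2\pi)$. So $\arg\varphi$ starts in $(-\pi,\pi/2)$ and ends below $-\pi$. This is a contradiction. ∎

## Appendix. The eight elementary moves

The other principal result of [1] reduces deformations of $\gamma$ to eight moves and lists their effects. The reduction can be done for all singularity types at once.

By the local normal forms ([7], [2, §2]), the focal and symmetry sets together form a locally finite plane graph. Label its edges $\mathsf S$ (type $A_1^2$) or $\mathsf F$ (type $A_2$). A generic loop spells a cyclic word in the edges it crosses, and each letter has a direct meaning.

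- At an $\mathsf F$, a minimum and a maximum are created or cancelled. So a vine has an end on the diagonal.
- At an $\mathsf S$, two extrema have the same value. They are not paired with each other, since $b<d$. So two different vines share a coordinate value, which [1] calls a *concurrence*.

By general position, a deformation between generic loops can be perturbed to a finite sequence of steps of three kinds:

- slides, which preserve the word;
- finger moves $\emptyset\leftrightarrow \mathsf{XX}$ across an edge;
- moves across a vertex, which replace a block of consecutive half-edges by the complementary block in reverse order.

A vertex move $U\mathsf X\leftrightarrow W$ and a finger move give $U\leftrightarrow U\mathsf{XX}\leftrightarrow W\mathsf X$. The same works at the other end of the block, and with the two blocks exchanged. So a single move at a vertex generates all the others at that vertex. Choosing one for each vertex and reading off the letters gives the list of [1].

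| Type | Half-edges in cyclic order | Move | Effect on the vineyard |
|---|---|---|---|
| $A_1^2$ | (edge) | ∅ ↔ SS | Two concurrences are created or annihilated. |
| $A_2$ | (edge) | ∅ ↔ FF | A vine is created if the finger enters the side with larger $n$, and split otherwise. The inverses are annihilation and merging. |
| $A_1^2/A_1^2$ | S S′ S S′ | SS′ ↔ S′S | Two concurrences change order. Two vines meet during the move exactly when the diagram at the vertex has a double point. |
| $A_1^2/A_2$ | S F S F | SF ↔ FS | A concurrence and an end change order. |
| $A_2/A_2$ | F F′ F F′ | FF′ ↔ F′F | Two ends change order. |
| $A_1^3$ | S S′ S″ S S′ S″ | SS′S″ ↔ S″S′S | Three concurrences reverse order. |
| $A_1A_2$ | F S S F | FS ↔ FS | Nothing is reordered. |
| $A_3$ | F S F | F ↔ FS | One concurrence is created at the end of a vine. |

In the last row, three extrema merge at the vertex. The middle one is paired with whichever outer one is nearer to it in value. So the pairing switches at the concurrence, which is therefore a *knee*.

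## References

1. E. Chambers, C. Fillmore, S. S. Mukherjee, R. Roy, E. Stephenson, M. Wintraecken, *A Reidemeister-type theorem for vineyards*, arXiv:2611.23099.
2. E. Chambers, C. Fillmore, S. S. Mukherjee, R. Roy, E. Stephenson, M. Wintraecken, *The singular source of vineyard monodromy*, arXiv:2607.01046.
3. E. Chambers, C. Fillmore, E. Stephenson, M. Wintraecken, *Braiding vineyards*, arXiv:2504.11203.
4. S. Arya, B. Giunti, A. Hickok, L. Kanari, S. McGuire Scullen, K. Turner, *Decomposing the persistent homology transform of star-shaped objects*, arXiv:2408.14995.
5. A. Cerri, M. Ethier, P. Frosini, *On the geometrical properties of the coherent matching distance in 2D persistent homology*, arXiv:1801.06636.
6. B. Giunti, E. Munch, *Canopies: a generalization of vines and vineyards for parameterized persistence*, arXiv:2606.23859.
7. J. W. Bruce, P. J. Giblin, C. G. Gibson, *Symmetry sets*, Proc. Roy. Soc. Edinburgh Sect. A 101 (1985), 163–186.
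8. D. Cohen-Steiner, H. Edelsbrunner, J. Harer, *Stability of persistence diagrams*, Discrete Comput. Geom. 37 (2007), 103–120.
9. D. Cohen-Steiner, H. Edelsbrunner, J. Harer, *Extending persistence using Poincaré and Lefschetz duality*, Found. Comput. Math. 9 (2009), 79–103.
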